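\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The CLT for outlets]{A short proof of the limit theorems for outlets\\ in 2D invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damron and Sapozhnikov showed that the number of outlets of planar invasion percolation in the first $n$ dyadic annuli has mean and variance of order $n$, and that it obeys a central limit theorem and a strong law of large numbers. We give a simpler proof, based on one property: the number of outlets in an annulus can be approximated \emph{from above}, with exponentially small error, by a function of the weights in nearby annuli. Because the approximation is one-sided, the lower bound on the variance reduces to the RSW and FKG inequalities. The limit theorems reduce to those for independent variables. We also prove the moment bounds that are needed.
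\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}\label{subsec:model}

Give the nearest-neighbour edges of $\Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. The \emph{invasion} is the following increasing sequence of graphs $G_i$, with vertex sets $V_i$. The graph $G_0$ consists of the origin. The boundary $\Delta G_i$ is the set of edges that are not in $G_i$ but have an endpoint in $V_i$. The lightest edge of $\Delta G_i$ is called $e_{i+1}$, and adding it to $G_i$ gives $G_{i+1}$.

Let $p_c=1/2$ be the critical probability of bond percolation on $\Z^2$. Almost surely the weights are distinct and different from $p_c$, we have $\limsup_i\tau_{e_i}=p_c$, and $\tau_{e_i}>p_c$ for infinitely many $i$; see \cite{CCN} and \cite[Chapter 11]{Grimmett}. We only consider configurations with these properties. An invaded edge is an \emph{outlet} if it is heavier than every edge invaded after it. Thus there are infinitely many outlets, and all have weight greater than $p_c$. They cut the invaded region into finite pieces, called ponds.

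Damron and Sapozhnikov \cite{DS12} proved a central limit theorem (CLT) and a strong law of large numbers (SLLN) for the number of outlets. Related results had been obtained by Kesten and Zhang \cite{KZ} for critical first-passage percolation and by Goodman \cite{Goodman} for the invasion on a regular tree. The proof in \cite{DS12} starts from moment bounds established in \cite{DS11}. It compares the invasion with truncated invasions to obtain strong mixing, and then applies results of Davydov \cite{Davydov} and Withers \cite{Withers} on mixing sequences. The lower bound on the variance needs a separate construction. Using arm estimates from \cite{DSV}, it places three pivotal edges in series, with weights in prescribed near-critical intervals. It then shows that this pattern occurs on a positive fraction of the scales, and extracts a conditionally binomial variable.

Here we deduce the same results from a single statement, Theorem~\ref{thm:local}. Fix the weights within $m$ scales of an annulus, and take the \emph{largest} number of outlets that the annulus can then contain. This number is local and is an upper bound by definition, and we show that it is exponentially close to the true number. The variance bound follows quickly. Open circuits and crossings on $L$ consecutive scales remove order $L$ outlets on average, and the local upper bounds show that only $O(1)$ outlets are gained elsewhere. No pivotal edges have to be constructed, and no theory of mixing sequences is used. The estimates we quote concern Bernoulli percolation only, and are listed in Section~\ref{sec:cor}.

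The one-sided approximation and its use for the variance are the new points. Several other ingredients are borrowed. The circuits in Lemma~\ref{lem:compare} are essentially those of the renewal theorem \cite[Theorem 5]{DS12}, and it is observed before Corollary 8 of that paper that finitely dependent approximations can replace the mixing results. As in \cite{DS11}, we bound moments by counting four-arm edges of near-critical weight. We do so with a decomposition over levels in the manner of J\'arai \cite{Jarai} and a summation in the manner of Nguyen \cite{Nguyen}. Lemma~\ref{lem:arms} and its proof are adapted from Garban, Pete and Schramm \cite[Lemma 8.4]{GPS18}. Bounding a variance below by the effects of independent local events is a known method; see \cite{WA,NP}.

\subsection{Notation}

Let $|x|$ be the supremum norm, $B(x,r)=\{y\in\Z^2:|y-x|\le r\}$ and $\partial B(x,r)=\{y\in\Z^2:|y-x|=r\}$. We omit $x$ when it is the origin. Put
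\[
\Ann(r,R)=B(R)\setminus B(r),\qquad \Ann_k=\Ann(2^{k-1},2^k).
\]
An edge $e$, or its dual edge $e^*$, is \emph{in} a set of vertices if both endpoints of $e$ are. The edges $e$ and $e^*$ are $p$-\emph{open} if $\tau_e<p$, and $p$-\emph{closed} otherwise. All circuits in this paper, primal or dual, surround the origin.

Let $\Lambda_0$ be the set of edges in $B(1)$. For $j\ge1$, let $\Lambda_j$ be the set of edges that are in $B(2^j)$ but not in $B(2^{j-1})$. Let $\mathcal F_{k,m}$ be generated by the weights in the sets $\Lambda_j$ with $|j-k|\le m$. We call $\mathcal F_{k,m}$-measurable variables and events $(k,m)$-\emph{local}. For fixed $m$, the $\sigma$-fields $\mathcal F_{k,m}$ are independent along any set of indices $k$ with gaps greater than $2m$.

We write $I(A)$ for the indicator of $A$ and $\|\cdot\|_t$ for the $L^t$ norm. The constants $c,C$ are positive and finite and may change from line to line; $C_t$ may also depend on $t$. The relation $f\asymp g$ means $cg\le f\le Cg$.

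\subsection{Main results}

For $k\ge1$, let $O_k$ count the outlets in $\Ann_k$, and set
\[
a_k=\E O_k,\qquad \bO(n)=\sum_{k=1}^nO_k,\qquad a(n)=\E\bO(n),\qquad b(n)^2=\Var\bO(n).
\]
The following are Theorems 1 and 2 of \cite{DS12}.

\begin{theorem}\label{thm:var}
There are constants $0<c_1\le c_2<\infty$ such that $c_1\le a_k\le c_2$ for every $k\ge1$. Moreover, $b(n)^2\asymp n$ for $n\ge1$.
\end{theorem}

\begin{theorem}\label{thm:clt}
As $n\to\infty$, the variable $(\bO(n)-a(n))/b(n)$ converges in distribution to a standard normal variable. For every $r>1/2$,
\[
\frac{\bO(n)-a(n)}{n^r}\to0\qquad\text{almost surely.}
\]
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:cor} collects the facts about Bernoulli percolation that we use. In Section~\ref{sec:outlets} we construct the local upper bounds, and in Section~\ref{sec:clt} we derive Theorems~\ref{thm:var} and~\ref{thm:clt} from them. The Appendix contains the proof of Lemma~\ref{lem:arms}.

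\section{Correlation length and four-arm events}\label{sec:cor}

\subsection{Definitions}

Fix a sufficiently small $\varepsilon_0>0$. For $p>p_c$, the correlation length $L(p)$ is the least $n\ge1$ such that $[0,n]^2$ has a $p$-open horizontal crossing with probability at least $1-\varepsilon_0$. For $l\ge0$ put
\[
q_l=\sup\{p:L(p)>2^l\}\in(p_c,1),\qquad w_l=q_l-p_c .
\]

For integers $0\le i<j$, the \emph{ring} $R(x;i,j)$ is the set $\{y:2^i\le|y-x|\le2^j\}$. A set $\omega$ of edges \emph{has four arms} in the ring if the graph formed by its edges in the ring has two components that each meet both $\partial B(x,2^i)$ and $\partial B(x,2^j)$. This is the usual alternating four-arm event. It passes to every concentric subring.

For $p\ge p_c$, let $A_p(x;i,j)$ be the event that some set $\omega$ with
\begin{equation}\label{eq:between}
\{p_c\text{-open edges}\}\subset\omega\subset\{p\text{-open edges}\}
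\end{equation}
has four arms in $R(x;i,j)$. It depends only on the weights in the ring. For $i\ge j$ we let it be the sure event. The critical four-arm probability is $\pi_j=\P(A_{p_c}(0;0,j))$.

\subsection{Standard estimates}

We quote four classical facts.

\begin{enumerate}
\item \emph{RSW bounds} (\cite[Section 11.7]{Grimmett}, \cite{Kesten}). There is $\delta>0$ such that each $\Ann_k$ contains a $p_c$-open circuit with probability at least $\delta$, and such that for $k\ge2$ the event
\[
F_k=\{\text{a $p_c$-open path joins $p_c$-open circuits in $\Ann_{k-1}$ and $\Ann_{k+1}$}\}
\]
has probability at least $\delta$. For each $s\ge0$ there is $\delta_s>0$ such that, for $3\le k\le l+s$,
\begin{equation}\label{eq:dual}
\P\bigl(\text{a $q_l$-closed dual circuit in $B(\tfrac34 2^k)$ surrounds $B(\tfrac58 2^k)$}\bigr)\ge\delta_s .
\end{equation}

\item \emph{Exponential decay beyond the correlation length} (\cite{Kesten}, \cite[Section 2]{Jarai}, \cite{Nolin}). For $k\ge l$,
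\begin{equation}\label{eq:decay}
\P\bigl(\text{$B(2^{k+1})$ contains a $q_l$-closed dual path of diameter}\ge2^{k-4}\bigr)\le Ce^{-c2^{k-l}} .
\end{equation}

\item \emph{Critical four-arm estimates} (\cite{Kesten}, \cite[Section 2.2]{GPS10}). There is $\eta>0$ such that, for $0\le i\le j$,
\begin{equation}\label{eq:critical}
\P(A_{p_c}(0;i,j))\le C\,\frac{\pi_j}{\pi_i},\qquad \frac{\pi_j}{\pi_i}\ge c\,2^{-(2-\eta)(j-i)} .
\end{equation}

\item \emph{Kesten's scaling relation} (\cite{Kesten}, \cite[Proposition 34]{Nolin}). For all $l\ge0$, we have $w_l4^l\pi_l\le C$.
\end{enumerate}

We record two consequences. For $k\ge2$, let $H_k(p)$ be the event that $\Ann(\frac34 2^k,2^k)$ contains a $p$-open circuit that belongs to an infinite $p$-open cluster. This event does not depend on the edges in $B(\frac34 2^k)$. If it fails, then a $p$-closed dual path crosses that annulus, or a $p$-closed dual circuit surrounds $B(\frac34 2^k)$. Summing \eqref{eq:decay} over the scales $k,k+1,\dots$ gives
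\begin{equation}\label{eq:H}
\P(H_k(q_l)^c)\le Ce^{-c2^{k-l}},\qquad k\ge l .
\end{equation}
Next, (3) and (4) give $\pi_{j+1}\asymp\pi_j$ and
\begin{equation}\label{eq:sum}
w_l\sum_{h=0}^j4^h\pi_h\le C2^{-\eta(l-j)},\qquad 0\le j\le l .
\end{equation}

The first bound in \eqref{eq:critical} persists below the correlation length. The Appendix gives the short proof.

\begin{lemma}\label{lem:arms}
For $0\le i\le j\le l$ and $x\in\Z^2$, we have $\P(A_{q_l}(x;i,j))\le C\pi_j/\pi_i$.
\end{lemma}

Four-arm events are used only for the moment bound in Section~\ref{subsec:moments}.

\section{Local upper bounds for the outlet variables}\label{sec:outlets}

This section is devoted to the following result.

\begin{theorem}\label{thm:local}
For all $k,m\ge1$ there is a $(k,m)$-local random variable $Y_{k,m}$ such that
\[
Y_{k,m}\ge O_k\quad\text{a.s.},\qquad \|Y_{k,m}\|_4\le C,\qquad \|Y_{k,m}-O_k\|_2\le Ce^{-cm}.
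\]
\end{theorem}

\subsection{Two deterministic lemmas}

\begin{lemma}\label{lem:path}
If $e=e_i$ is an outlet, there is an infinite self-avoiding path $\gamma$ from the origin through $e$ with the following properties.
\begin{enumerate}
\item[(a)] The part of $\gamma$ before $e$ lies in $V_{i-1}$. The part after $e$ avoids $V_{i-1}$ and consists of edges invaded after $e$, which are therefore lighter than $e$.
\item[(b)] If $f$ is $e$ or an earlier edge of $\gamma$, then $f^*$ lies on a $\tau_f$-closed dual circuit.
\end{enumerate}
\end{lemma}

\begin{proof}
The other edges of $\Delta G_{i-1}$ are heavier than $e$, so they are never invaded. Hence the edges invaded after $e$ avoid $V_{i-1}$, and they form an infinite connected graph containing an endpoint $y$ of $e$. Take an infinite self-avoiding path from $y$ in this graph. Extend it backwards from $y$ to the origin, always using the edge by which the current vertex was first reached. This gives (a).

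Let $f=e_j$ be as in (b). By construction, the part of $\gamma$ after $f$ avoids $V_{j-1}$. So $f$ joins the finite connected set $V_{j-1}$ to the infinite component of its complement. The edges with this property are dual to a circuit. They belong to $\Delta G_{j-1}$, so their weights are at least $\tau_f$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\sigma$ and $\sigma'$ be two configurations of weights.
\begin{enumerate}
\item[(a)] If they agree on and outside a $p_c$-open circuit $\cC$, then they have the same outlets outside $\cC$.
\item[(b)] Suppose that they agree in $B(N)$, and that $B(N)$ contains a $p$-closed dual circuit and a $p$-open circuit $\cC$, both surrounding $B(n)$. If $\cC$ belongs to an infinite $p$-open cluster of $\sigma$, then every outlet of $\sigma'$ in $B(n)$ is an outlet of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call an edge \emph{exterior} if, apart from its endpoints, it lies strictly outside $\cC$. Consider the first time after reaching $\cC$ at which the invasion is about to take an edge heavier than $p_c$. By then it has invaded $\cC$. The exterior edges it has invaded are exactly those of the $p_c$-open cluster of $\cC$, and none of them is an outlet.

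From then on, the set of exterior boundary edges changes only when an exterior edge is taken, and that edge is the lightest of the set. So the two invasions take the same sequence of exterior edges. Also, each nonexterior edge taken is lighter than the next exterior one, which was already available. Hence an edge of the sequence is an outlet if and only if it is heavier than all later edges of the sequence.

(b) The two invasions coincide up to the first time $T$ at which $V_T$ meets $\cC$. Let $e$ be an outlet of $\sigma'$ in $B(n)$, invaded at step $i$, and let $\gamma$ be its path from Lemma~\ref{lem:path}. After $e$, this path crosses the dual circuit, so $e$ has weight greater than $p$.

Suppose that $i>T$. Since $\Delta G_{i-1}$ contains no $p$-open edge, $V_{i-1}$ then contains all of $\cC$. This is impossible, because the part of $\gamma$ after $e$ meets $\cC$ and avoids $V_{i-1}$. So $i\le T$, and in $\sigma$ too the edge $e$ is heavier than those invaded at steps $i+1,\dots,T$. After time $T$, the invasion in $\sigma$ always has a $p$-open edge available, so it takes only edges lighter than $e$.
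\end{proof}

\subsection{A moment bound}\label{subsec:moments}

Write $x(e)$ for the left or bottom endpoint of $e$. For $0\le l\le k$, let $X_{k,l}$ be the number of edges $e$ in $\Ann_k$ such that $\tau_e\in[p_c,q_l)$ and $A_{q_l}(x(e);0,l)$ occurs.

\begin{lemma}\label{lem:count}
For every integer $t\ge1$, we have $\|X_{k,l}\|_t\le C_t4^{k-l}$.
\end{lemma}

\begin{proof}
Take distinct edges $f_1,\dots,f_t$ in $\Ann_k$, and put
\[
x_i=x(f_i),\qquad s_{ij}=\lfloor\log_2\max(|x_i-x_j|,1)\rfloor,\qquad d_i=\min(l,s_{1i},\dots,s_{i-1,i}).
\]
From the interval $[0,d_i-2]$, which may be empty, remove the intervals $(s_{ij}-1,s_{ij}+2)$ for $j>i$. To each nondegenerate interval $[u,v]$ that remains, attach the ring $R(x_i;u,v)$.

All these rings are disjoint, and they contain none of $x_1,\dots,x_t$. To see this, let $i<j$ and $s=s_{ij}$. If $x_i=x_j$, then the index $j$ has no rings. Otherwise $x_j$ and its rings lie in
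\[
B(x_j,2^{s-2})\subset\{y:2^{s-1}<|y-x_i|<2^{s+2}\},
\]
and this set avoids $x_i$ and its rings.

If $f_i$ is counted by $X_{k,l}$, then $A_{q_l}(x_i;u,v)$ occurs for each of its intervals $[u,v]$. There are at most $t$ such intervals, and they cover $[0,d_i]$ except for a total length of at most $3t$. Since $\pi_{h+1}\asymp\pi_h$, the product of the ratios $\pi_v/\pi_u$ is at most $C_t\pi_{d_i}$. By independence and Lemma~\ref{lem:arms},
\[
\P(f_1,\dots,f_t\text{ are all counted})\le C_t\prod_{i=1}^tw_l\pi_{d_i}.
\]
Given $f_1,\dots,f_{i-1}$, at most $Ct4^h$ choices of $f_i$ have $d_i=h<l$, and at most $C4^k$ have $d_i=l$. So \eqref{eq:sum} gives $\sum_{f_i}w_l\pi_{d_i}\le C_t4^{k-l}$. Summing over $f_t,\dots,f_1$ in turn bounds the $t$th factorial moment of $X_{k,l}$ by $C_t4^{(k-l)t}$. As this holds for every $t$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Z}
For each $k\ge1$ there is a $(k,1)$-local variable $Z_k\ge O_k$ with $\|Z_k\|_4\le C$.
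\end{lemma}

\begin{proof}
Let $M_k\le C4^k$ be the number of edges in $\Ann_k$. For $k\le4$ take $Z_k=M_k$. For $k\ge5$ and $0\le l\le k-4$, let $D_l$ be the event that $\Ann(2^{k-2},2^{k+1})$ contains a $q_l$-closed dual path of diameter at least $2^{k-4}$. We claim that
\begin{equation}\label{eq:OX}
O_k\le X_{k,l}\qquad\text{on }D_l^c .
\end{equation}

Let $e=e_i$ be an outlet in $\Ann_k$, let $\gamma$ be its path, and let $B=B(x(e),2^l)$. If $f$ is in $B$, then any dual circuit through $f^*$ contains a path of diameter $2^{k-4}$ in $\Ann(2^{k-2},2^{k+1})$. So on $D_l^c$, Lemma~\ref{lem:path}(b) shows that $e$ and the earlier edges of $\gamma$ in $B$ are $q_l$-open. The later edges are lighter than $e$, so they are $q_l$-open too.

Let $\omega$ consist of the $p_c$-open edges and the edges of $\gamma$ in $B$ other than $e$. It satisfies \eqref{eq:between} with $p=q_l$. No edge of $\omega$ joins $V_{i-1}$ to its complement, because all such edges have weight at least $\tau_e>p_c$ and the only one on $\gamma$ is $e$. The two halves of $\gamma$ therefore run from $e$ to $\partial B$ in different components of $\omega$. Thus $A_{q_l}(x(e);0,l)$ occurs, which proves \eqref{eq:OX}.

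Applying \eqref{eq:OX} with the largest $l$ for which $D_l$ fails, if there is one, we get
\[
O_k\le Z_k:=X_{k,k-4}+\sum_{l=0}^{k-5}X_{k,l}\,I(D_{l+1})+M_kI(D_0).
\]
This variable is $(k,1)$-local. By H\"older's inequality, Lemma~\ref{lem:count} with $t=8$, and \eqref{eq:decay},
\[
\|Z_k\|_4\le C+C\sum_{l=0}^{k}4^{k-l}e^{-c2^{k-l}}\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

The variable $O_k$ takes finitely many values. Define
\[
Y_{k,m}=\max\{j:\P(O_k=j\mid\mathcal F_{k,m})>0\}.
\]
This is the smallest $(k,m)$-local variable that is almost surely at least $O_k$. In particular $O_k\le Y_{k,m}\le Z_k$ almost surely, which gives the first two assertions.

Let $l=k+\lfloor m/2\rfloor$, and let $\Gamma$ be the event that
\begin{enumerate}
\item[(i)] either $k\le m$, or one of $\Ann_{k-m},\dots,\Ann_{k-1}$ contains a $p_c$-open circuit;
\item[(ii)] a $q_l$-closed dual circuit in $B(2^l)$ surrounds $B(2^k)$;
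\item[(iii)] $H_{k+m}(q_l)$ occurs.
\end{enumerate}
The RSW bounds in disjoint annuli for (i) and (ii), and \eqref{eq:H} for (iii), give $\P(\Gamma^c)\le Ce^{-cm}$.

Obtain $\tau'$ from $\tau$ by resampling the weights in all $\Lambda_j$ with $|j-k|>m$. Let $\tau''$ equal $\tau$ in $B(2^{k+m})$ and $\tau'$ elsewhere. All three configurations have the same law. Almost surely on $\{\tau\in\Gamma\}$,
\[
O_k(\tau')=O_k(\tau'')\le O_k(\tau).
\]
The equality follows from (i) and Lemma~\ref{lem:compare}(a), or from $\tau'=\tau''$ if $k\le m$. The inequality follows from (ii), (iii) and Lemma~\ref{lem:compare}(b). Given $\tau$, the variable $O_k(\tau')$ equals $Y_{k,m}(\tau)$ with positive probability. Hence $Y_{k,m}=O_k$ almost surely on $\Gamma$, and
\[
\|Y_{k,m}-O_k\|_2\le\|Z_kI(\Gamma^c)\|_2\le\|Z_k\|_4\,\P(\Gamma^c)^{1/4}\le Ce^{-cm}.
\]
This is the third assertion.\qed

\section{Variance, CLT and SLLN}\label{sec:clt}

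\subsection{Proof of Theorem \ref{thm:var}}

\subsubsection*{The means}
Theorem~\ref{thm:local} gives $a_k\le c_2$. For the lower bound we follow the circuit argument of \cite{DS12}. By \eqref{eq:H}, we can fix $s\ge3$ such that $\P(H_k(q_{k-s}))\ge1/2$ for all $k\ge s$. Put $p=q_{k-s}$. By independence, $H_k(p)$ and the event in \eqref{eq:dual} with $l=k-s$ occur together with probability at least $\delta_s/2$.

When they do, the invasion takes a $p$-closed edge to cross the dual circuit, and takes none after reaching the open circuit. The last $p$-closed edge it takes is therefore an outlet in $B(2^k)$. By Lemma~\ref{lem:path}(a), one endpoint of this edge starts an infinite $p$-open path, so that endpoint lies outside $B(\frac58 2^k)$. The outlet is thus in $\Ann_k$, and $a_k\ge\delta_s/2$.

For each of the finitely many $k<s$, it suffices to show that $a_k>0$. Fix a self-avoiding path from the origin to $v=(2^k+1,0)$ that stays in $B(2^k)$ until its last step and uses an edge $e$ of $\Ann_k$. With positive probability, $\tau_e\in(0.8,0.9)$, the rest of the path is $0.8$-open, all other edges touching $B(2^k)$ are $0.9$-closed, and $v$ starts an infinite $0.8$-open path outside $B(2^k)$. Then $e$ is an outlet.

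\subsubsection*{The upper bound on the variance}
Put $\xi_{k,1}=Y_{k,1}$, and $\xi_{k,m}=Y_{k,m}-Y_{k,m-1}$ for $m\ge2$. By Theorem~\ref{thm:local}, $\xi_{k,m}$ is $(k,m)$-local, $\|\xi_{k,m}\|_2\le Ce^{-cm}$, and $O_k=\sum_m\xi_{k,m}$ in $L^2$. For fixed $m$, the variables $\xi_{k,m}-\E\xi_{k,m}$ are independent as $k$ runs through a residue class modulo $2m+1$. Apply Doob's $L^2$ inequality in each class, and sum over the classes and over $m$. This gives
\begin{equation}\label{eq:max}
\Bigl\|\max_{j\le n}|\bO(j)-a(j)|\Bigr\|_2\le C\sqrt n\sum_{m\ge1}(2m+1)e^{-cm}\le C\sqrt n .
\end{equation}
In particular, $b(n)^2\le Cn$.

\subsubsection*{The lower bound on the variance}
The event $F_k$ of Section~\ref{sec:cor} is $(k,1)$-local and decreasing in the weights. It forces $O_k=0$. Indeed, by Lemma~\ref{lem:path}(b), an outlet in $\Ann_k$ would give a $p_c$-closed dual circuit separating the two open circuits.

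Let $J\subset[2,n]$ be a set of $L$ consecutive integers, and put $F_J=\bigcap_{j\in J}F_j$. By the FKG inequality, $\P(F_J)\ge\delta^L$. We bound $\E[O_k\mid F_J]$ in terms of the distance $d$ from $k$ to $J$, with constants that do not depend on $L$.
\begin{itemize}
\item If $d=0$, then $\E[O_k\mid F_J]=0\le a_k-c_1$.
\item If $d\ge3$, then $Y_{k,d-2}$ is independent of $F_J$, so
\begin{equation}\label{eq:onesided}
\E[O_k\mid F_J]\le\E Y_{k,d-2}\le a_k+Ce^{-cd}.
\end{equation}
\item If $d\in\{1,2\}$, let $F'$ be the intersection of the $F_j$ with $j\in J$ and $|j-k|\ge3$. At most two events are omitted, so $\P(F_J)\ge\delta^2\P(F')$ by the FKG inequality. Since $Y_{k,1}$ is independent of $F'$,
\[
\E[O_k\mid F_J]\le\frac{\E[Y_{k,1}I(F')]}{\P(F_J)}\le\delta^{-2}\,\E Y_{k,1}\le C.
\]
\end{itemize}
Summing over $k\le n$ gives $\E[\bO(n)\mid F_J]\le a(n)-c_1L+C$. Fix $L$ so that $c_1L\ge C+1$. Then
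\[
\Cov\bigl(\bO(n),I(F_J)\bigr)\le-\P(F_J)\le-\delta^L .
\]

For $n>L$, the interval $[2,n]$ contains $M=\lfloor(n+1)/(L+2)\rfloor\ge cn$ such sets $J$ at mutual distances at least $3$. Their events $F_J$ are independent, so the number $U$ of those that occur has variance at most $M$. By the Cauchy--Schwarz inequality,
\[
(M\delta^L)^2\le\Cov(\bO(n),U)^2\le b(n)^2M .
\]
Hence $b(n)^2\ge cn$ for $n>L$. For $n\le L$ it is enough that $b(n)>0$. This holds because $a(n)>0$, while $\bO(n)=0$ when all edges in $B(2^n)$ are $p_c$-open.\qed

\begin{remark}
The inequality $Y_{k,m}\ge O_k$ is what makes \eqref{eq:onesided} uniform in $L$. An $L^2$ approximation alone would leave an extra factor $\P(F_J)^{-1/2}$ in the error, and this factor grows exponentially with $L$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:clt}}

\begin{proof}[Proof of the CLT]
We use Bernstein's blocks. Let $m=\lceil n^{1/10}\rceil$ and $\ell=\lceil n^{1/4}\rceil$, with $n$ so large that $\ell\ge2m$. By Theorem~\ref{thm:local},
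\[
\Bigl\|\bO(n)-a(n)-\sum_{k=1}^n(Y_{k,m}-\E Y_{k,m})\Bigr\|_2\le Cne^{-cm}\to0 .
\]
Cut this sum into consecutive blocks of alternately $\ell$ and $2m$ terms, the last block possibly incomplete. There are $O(n/\ell)$ blocks. The long block sums are independent of each other, and so are the short ones.

The total of the short blocks has variance $O(nm^2/\ell)=o(n)$. So the total $S_n$ of the long blocks satisfies $\|\bO(n)-a(n)-S_n\|_2=o(\sqrt n)$. Since $b(n)^2\asymp n$, it follows that $\Var S_n/b(n)^2\to1$. The fourth moments of the long block sums add up to $O(n\ell^3)=o(n^2)$. By Lyapunov's theorem, $S_n/b(n)$ converges in distribution to a standard normal variable, and hence so does $(\bO(n)-a(n))/b(n)$.
\end{proof}

\begin{proof}[Proof of the SLLN]
Let $r>1/2$ and $\varepsilon>0$. By \eqref{eq:max},
\[
\P\Bigl(\max_{j\le2^i}|\bO(j)-a(j)|>\varepsilon2^{ir}\Bigr)\le C\varepsilon^{-2}2^{-i(2r-1)},
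\]
which is summable in $i$. Apply the Borel--Cantelli lemma, and for each $n$ choose $i$ with $2^{i-1}<n\le2^i$. Almost surely, $|\bO(n)-a(n)|\le2^r\varepsilon n^r$ for all large $n$. As $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\appendix
\section{The four-arm estimate}

We prove Lemma~\ref{lem:arms} by the induction on scales of \cite[Lemma 8.4]{GPS18}. Fix $l$, and write $p=q_l$ and $\beta(i,j)=\P(A_p(0;i,j))$. We first show that, for $0\le i\le j$,
\begin{equation}\label{eq:rec}
\beta(i,j)\le\P(A_{p_c}(0;i+2,j-2))+Cw_l\sum_{h=i+2}^{j-2}4^h\,\beta(0,h-2)\,\beta(i,h-1)\,\beta(h+2,j).
\end{equation}

If $j-i\le4$, the first term equals $1$. Otherwise, suppose that $A_p(0;i,j)$ occurs and $A_{p_c}(0;i+2,j-2)$ does not. Take an inclusion-minimal set $\omega$ that satisfies \eqref{eq:between} and has four arms in $R(0;i,j)$. It must contain an edge $f$ in $R(0;i+2,j-2)$ with $\tau_f\in[p_c,p)$. Let $x$ be an endpoint of $f$, and define $h$ by $2^h\le|x|<2^{h+1}$.

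By minimality, deleting $f$ splits a crossing component of $\omega$ in $R(0;i,j)$ into two pieces. One piece meets the inner boundary of the ring, and the other meets the outer boundary. The box $B(x,2^{h-2})$ lies in $\{y:2^{h-1}<|y|<2^{h+2}\}$, so both pieces leave it. Hence $A_p(x;0,h-2)$ occurs. The events $A_p(0;i,h-1)$ and $A_p(0;h+2,j)$ occur as well. These three events and $\{\tau_f\in[p_c,p)\}$ depend on disjoint sets of edges. For each $h$ there are at most $C4^h$ choices of $f$ and $x$, which proves \eqref{eq:rec}.

By \eqref{eq:critical}, the first term of \eqref{eq:rec} is at most $C_1\pi_j/\pi_i$ for some constant $C_1$. We claim that, for a suitable constant $s$,
\[
\beta(i,j)\le2C_1\pi_j/\pi_i\qquad\text{whenever }0\le i\le j\le l-s .
\]
Use induction on $j$ and, for fixed $j$, downward induction on $i$. The induction hypothesis applies to all three factors in the sum in \eqref{eq:rec}. Together with $\pi_{h+1}\asymp\pi_h$ and \eqref{eq:sum}, it gives
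\[
\beta(i,j)\le\frac{\pi_j}{\pi_i}\Bigl(C_1+CC_1^3\,w_l\sum_{h\le j}4^h\pi_h\Bigr)\le\frac{\pi_j}{\pi_i}\bigl(C_1+CC_1^3\,2^{-\eta s}\bigr).
\]
The induction closes once $s$ is large, independently of $l$.

It remains to treat $l-s<j\le l$. If $i\le l-s$, use $\beta(i,j)\le\beta(i,l-s)$ and $\pi_{l-s}\le C\pi_j$. If $i>l-s$, then $\pi_j/\pi_i\ge c$, and the bound is trivial.\qed

\begin{thebibliography}{99}

\bibitem{CCN} J. T. Chayes, L. Chayes and C. M. Newman, The stochastic geometry of invasion percolation, \emph{Comm. Math. Phys.} \textbf{101} (1985), 383--407.

\bibitem{DS11} M. Damron and A. Sapozhnikov, Outlets of 2D invasion percolation and multiple-armed incipient infinite clusters, \emph{Probab. Theory Related Fields} \textbf{150} (2011), 257--294.

\bibitem{DS12} M. Damron and A. Sapozhnikov, Limit theorems for 2D invasion percolation, \emph{Ann. Probab.} \textbf{40} (2012), 893--920.

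\bibitem{DSV} M. Damron, A. Sapozhnikov and B. V\'agv\"olgyi, Relations between invasion percolation and critical percolation in two dimensions, \emph{Ann. Probab.} \textbf{37} (2009), 2297--2331.

\bibitem{Davydov} Yu. A. Davydov, Convergence of distributions generated by stationary stochastic processes, \emph{Theory Probab. Appl.} \textbf{13} (1968), 691--696.

\bibitem{GPS10} C. Garban, G. Pete and O. Schramm, The Fourier spectrum of critical percolation, \emph{Acta Math.} \textbf{205} (2010), 19--104.

\bibitem{GPS18} C. Garban, G. Pete and O. Schramm, The scaling limits of near-critical and dynamical percolation, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 1195--1268.

\bibitem{Goodman} J. Goodman, Exponential growth of ponds in invasion percolation on regular trees, arXiv:0912.5205.

\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{Jarai} A. A. J\'arai, Invasion percolation and the incipient infinite cluster in 2D, \emph{Comm. Math. Phys.} \textbf{236} (2003), 311--334.

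\bibitem{Kesten} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} \textbf{109} (1987), 109--156.

\bibitem{KZ} H. Kesten and Y. Zhang, A central limit theorem for ``critical'' first-passage percolation in two dimensions, \emph{Probab. Theory Related Fields} \textbf{107} (1997), 137--160.

\bibitem{NP} C. M. Newman and M. S. T. Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} \textbf{23} (1995), 977--1005.

\bibitem{Nguyen} B. G. Nguyen, Typical cluster size for two-dimensional percolation processes, \emph{J. Stat. Phys.} \textbf{50} (1988), 715--726.

\bibitem{Nolin} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} \textbf{13} (2008), 1562--1623.

\bibitem{WA} J. Wehr and M. Aizenman, Fluctuations of extensive functions of quenched random couplings, \emph{J. Stat. Phys.} \textbf{60} (1990), 287--306.

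\bibitem{Withers} C. S. Withers, Central limit theorems for dependent variables. I, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 509--534.

\end{thebibliography}

\end{document}
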